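\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A Short Proof of the Functional Batch Theorem\\ over All Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
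\maketitle

\begin{abstract}
We give a short proof of a theorem of Essayag and Zabokritskiy: any $(q^s+q-2)/2$ nonzero vectors
of $\F_q^s$, not necessarily distinct, can be recovered from pairwise disjoint sets of at most two
nonzero vectors, and this number is optimal. For $q\ge3$ we need a $p$-adic estimate for one
permanent and, if $q$ is even, a rainbow matching; the binary case is not used. For $q=2$ we keep
the Pfaffian of the known proof and replace its enumeration of binary trees by one lemma on the
average of a matrix product over all orders of the factors. The argument also shows that the
minimum length of a functional batch code with list size $(q^s-1)/(q-1)+1$ is $2(q^s-1)/(q-1)$
for every $q$, which was open for even $q\ge4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime power $q$ and an integer $s\ge1$. Regard each nonzero vector of $\F_q^s$ as a
\emph{server}, and suppose that $t$ nonzero vectors, the \emph{requests}, are given; some of them
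may coincide. We want to give every request a \emph{recovery set}, a set of servers whose span
contains it, without using any server twice. How large may $t$ be if this is to succeed for all
requests? The answer, found recently by Essayag and Zabokritskiy~\cite{EZ}, is
\[
  T\coloneqq\frac{q^s+q-2}{2},
\]
and two servers per request are always enough. The purpose of this paper is to prove this more
simply.

The question comes from the batch codes of Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS}.
For $q=2$ the answer $2^{s-1}$ was conjectured by Zhang, Etzion and Yaakobi~\cite{ZEY}, and the
version with two servers per request by Hollmann, Khathuria, Riet and Skachek~\cite{HKRS}. Both
statements follow from a conjecture of Balister, Gy\H{o}ri and Schelp~\cite{BGS} on matchings with
prescribed differences. After partial results such as~\cite{Kov,YY}, that conjecture was proved by
Zabokritskiy~\cite{Bin}. For general $q$, K\i l\i\c{c}, Ravagnani and Salizzoni~\cite{KRS} settled
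the case in which all requests are equal. The full result is the following.

\begin{theorem}[{\cite[Theorem~1.1]{EZ}}]\label{thm:main}
Let $q$ be a prime power and $s\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} Any requests $r_1,\dots,r_T$ have pairwise disjoint recovery sets
$R_1,\dots,R_T\subseteq\F_q^s\setminus\{0\}$ such that $|R_i|\in\{1,2\}$ and $r_i$ is a linear
combination of the elements of $R_i$ with all coefficients nonzero.
\item\label{main:b} A list of $T+1$ nonzero multiples of one vector has no pairwise disjoint
recovery sets, whatever their sizes.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of~\cite{EZ}, and it has three parts. Odd $q$ is
handled by a determinant. The case $q=2$ rests on the argument of~\cite{Bin}, which sorts the terms
of a Pfaffian by binary trees and finds the parity of the number of trees that contribute. Even
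$q\ge4$ is reduced to $q=2$ by choosing a hyperplane with few requests, cutting the space into
layers, extracting zero-sum families of requests and applying a theorem of M.~Hall~\cite{Hall}.

Our proof differs in three ways. First, we evaluate the relevant coefficient of the determinant
of~\cite{EZ} as a single permanent, with an estimate that holds for every $q\ge3$, even or odd.
Second, for even $q\ge4$ this leaves one server on each line unaccounted for, and we are free to
choose the requests that these servers answer. A rainbow matching makes the choice. The layers, the
zero-sum families, Hall's theorem and the appeal to the binary case all become unnecessary. Third,
for $q=2$ we need no trees: both the divisibility and the parity statement of~\cite{Bin} are read
off from one expansion (Lemma~\ref{lem:average}). Apart from standard identities, the only result
that we quote without proof is the Gallai--Edmonds theorem.

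The first of these changes also gives something new. Let $N\coloneqq(q^s-1)/(q-1)$, and let
$\FB(s,t,q)$ be the least number of columns of a matrix over $\F_q$ with $s$ rows in which any $t$
requests have pairwise disjoint recovery sets of columns.

\begin{corollary}\label{cor:length}
For every prime power $q$ and every $s\ge1$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{length:a} $\FB(s,kT,q)=k(q^s-1)$ for all integers $k\ge1$;
\item\label{length:b} $\FB(s,N+1,q)=2N$.
\end{enumerate}
\end{corollary}

Part~\ref{length:a} is proved in~\cite{EZ}. Part~\ref{length:b} is Open Problem~3.13
of~\cite{KRS}; it is proved in~\cite{EZ} for odd $q$ and left open there for even $q\ge4$ and
$s\ge3$.

Section~\ref{sec:model} reduces Theorem~\ref{thm:main} and Corollary~\ref{cor:length} to three
statements. Section~\ref{sec:large} proves the two that concern $q\ge3$, Section~\ref{sec:binary}
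proves the one that concerns $q=2$, and Section~\ref{sec:conclusion} lists two open questions.

\section{Model, statements and outline of the proofs}\label{sec:model}

\subsection{Servers and transversals}

Put $V\coloneqq\F_q^s$. Its $N$ subspaces of dimension one are called \emph{lines}, and $\cO$
denotes the set consisting of the lines and the zero subspace. Thus
\[
  |\cO|=N+1\qquad\text{and}\qquad T=(q-1)\,\frac{N+1}{2}.
\]
A set of servers \emph{serves} a list of requests if it contains pairwise disjoint recovery sets
for them, each with at most two elements. Servers with coefficient zero can be discarded, so
Theorem~\ref{thm:main}\ref{main:a} says that $V\setminus\{0\}$ serves every list of $T$ requests.

A \emph{transversal} is a set of servers with exactly one element on each line. The set
$V\setminus\{0\}$ is a disjoint union of $q-1$ transversals. If $S$ is a transversal and
$L\in\cO$, then $S\cap L$ spans $L$ and has at most one element.

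\subsection{The upper bound}

The following count is taken from~\cite{KRS}.

\begin{lemma}\label{lem:count}
Suppose that a matrix has $n$ columns, of which $a$ are nonzero vectors of a line $L$. If $t$
requests on $L$ have pairwise disjoint recovery sets of columns, then $t\le(n+a)/2$.
\end{lemma}

\begin{proof}
A recovery set that avoids these $a$ columns has at least two elements, so $t\le a+(n-a)/2$.
\end{proof}

With $n=q^s-1$ and $a=q-1$ the bound is $t\le T$, which proves
Theorem~\ref{thm:main}\ref{main:b}.

\subsection{Three statements and the proof of Theorem~\ref{thm:main}\ref{main:a}}

\begin{theorem}\label{thm:two}
If $q\ge3$, then the union of two disjoint transversals serves every list of $N+1$ requests.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $q$ be even and let $S$ be a transversal. Among any $3(N+1)/2$ requests there are $(N+1)/2$
that are served by $S$.
\end{theorem}

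\begin{theorem}\label{thm:bgs}
Let $s\ge2$ and $M=2^{s-1}$. If $d_1,\dots,d_M\in\F_2^s$ are nonzero and have sum zero, then
$\F_2^s$ can be partitioned into pairs $\{x_i,x_i+d_i\}$, $1\le i\le M$.
\end{theorem}

For odd $q$, Theorem~\ref{thm:two} is \cite[Theorem~2.3]{EZ}. Theorem~\ref{thm:bgs} is the
conjecture of~\cite{BGS}, first proved in~\cite{Bin}. All three statements are proved in full
below. In the next proof, the deductions for odd $q$ and for $q=2$ are essentially those
of~\cite{EZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:a}, assuming
Theorems~\ref{thm:two}--\ref{thm:bgs}]
If $q$ is odd, group the $q-1$ transversals into pairs and give each pair $N+1$ of the requests.
Theorem~\ref{thm:two} applies to each pair.

If $q\ge4$ is even, then $T\ge3(N+1)/2$, so by Theorem~\ref{thm:one} one transversal serves
$(N+1)/2$ of the requests. There remain $q-2$ transversals and $\frac{q-2}{2}(N+1)$ requests, and
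we continue as for odd $q$.

Let $q=2$. For $s=1$ the single request is itself a server. For $s\ge2$ the number $M=T=2^{s-1}$
is even. Number the requests so that $d\coloneqq r_1+\dots+r_{M-1}\ne0$. This is possible: if all
requests are equal then $d=r_1$, and otherwise two different choices of $r_M$ give different
values of $d$. Apply Theorem~\ref{thm:bgs} to $r_1,\dots,r_{M-1},d$, and translate the partition so
that its last pair contains $r_M$. Replace that pair by $\{r_M\}$, and delete $0$ if it occurs in
another pair. The resulting sets are disjoint, and the $i$th has sum $r_i$.
\end{proof}

\subsection{Consequences for the minimum length}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
In a matrix with $n$ columns some line carries at most $n/N$ nonzero columns. Hence
Lemma~\ref{lem:count} gives $\FB(s,t,q)\ge2tN/(N+1)$, which is the required lower bound in both
parts. For~\ref{length:a}, take $k$ copies of $V\setminus\{0\}$ as columns and use
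Theorem~\ref{thm:main}\ref{main:a}. For~\ref{length:b} with $q\ge3$, take two disjoint
transversals and use Theorem~\ref{thm:two}. For $q=2$, part~\ref{length:b} is part~\ref{length:a}
with $k=2$.
\end{proof}

\section{Fields with at least three elements}\label{sec:large}

We write $v_p$ for the $p$-adic valuation on $\Q$, with $v_p(0)=\infty$.

\subsection{Two transversals and a permanent}

Let $q=p^\ell\ge3$ with $p$ prime, and put $m\coloneqq N+1$. The operator used in this subsection,
and the idea of estimating its determinant $p$-adically, come from~\cite[Section~3]{EZ}. Our
expansion of the permanent is modelled on the fact that a $\pm1$ matrix of order $2^k-1$ has
nonzero permanent, due to Kr\"auter and Seifter~\cite{KS}. It requires the following estimate.

\begin{lemma}\label{lem:valuation}
For $1\le j\le m$ we have $v_p\bigl(m!/(m-j)!\bigr)<\ell j$.
\end{lemma}

\begin{proof}
Since $m\equiv2\pmod q$ and $q\ge3$, we have $v_p(m)<\ell$. It therefore suffices to show that the
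product of the $t\coloneqq j-1$ positive integers $N,N-1,\dots,N-t+1$ has valuation at most
$\ell t$. This valuation is $\sum_{k\ge1}c_k$, where $c_k$ counts the multiples of $p^k$ among
them.

Only $k$ with $p^k\le N$ contribute. For such $k$ put $b\coloneqq\lceil k/\ell\rceil\le s$ and
$a\coloneqq1+q+\dots+q^{b-1}$. Then $N\equiv a\pmod{p^k}$ and $a<2q^{b-1}\le p^k$. So in the
sequence $N,N-1,\dots$ the first multiple of $p^k$ is in position $a+1$, and the later ones follow
at intervals of $p^k\ge a+1$. Thus $c_k\le t/(a+1)\le t/2^b$. Each $b$ arises from at most $\ell$
values of $k$, whence $\sum_kc_k\le\ell t\sum_{b\ge1}2^{-b}=\ell t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $S,S'$ be disjoint transversals and $r_1,\dots,r_m$ requests. Let $\cW$ be the $m$-dimensional
space of functions $f\colon V\to\Q$ for which $f(x)$ depends only on $\spn{x}\in\cO$. Define
operators $B_i$ on $\cW$ by
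\[
  (B_if)(x)\coloneqq\sum_{\lambda\in\F_q\setminus\{0\}}f(x+\lambda r_i),
\]
and let $\Delta$ be the coefficient of $y_1\cdots y_m$ in $\det(y_1B_1+\dots+y_mB_m)$. We compute
$\Delta$ in two bases.

\emph{An eigenbasis.} Take the constant function $1$ and, for each of the $N$ linear hyperplanes
$H$ of $V$, the function $f_H\coloneqq q1_H-1$. These $m$ nonzero functions are pairwise
orthogonal, because a uniformly random vector lies in $H$ with probability $1/q$ and in two given
hyperplanes with probability $1/q^2$. So they form a basis of $\cW$. Clearly $B_i1=q-1$, and
$B_if_H=(q-1)f_H$ if $r_i\in H$. If $r_i\notin H$, then every coset $x+\spn{r_i}$ meets $H$ once,
so $f_H$ sums to zero on it and $B_if_H=-f_H$.

Thus each basis function $f$ satisfies $B_if=(qa_{if}-1)f$ with $a_{if}\in\{0,1\}$. The
determinant is $\prod_f\sum_i(qa_{if}-1)y_i$, and $\Delta$ is the permanent of the matrix
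$(qa_{if}-1)$. Expanding the permanent gives
\[
  \Delta=\sum_{j=0}^m(-1)^{m-j}\,q^j\,(m-j)!\;b_j ,
\]
where $b_j$ is the number of ways to select $j$ ones of $(a_{if})$ in distinct rows and columns.
The term with $j=0$ is $\pm m!$, and by Lemma~\ref{lem:valuation} every other term has larger
valuation. Hence $\Delta\ne0$.

\emph{The standard basis.} Now use the indicator functions of the sets $\{x:\spn{x}=L\}$,
$L\in\cO$. The $(L,L')$ entry of $B_i$ is the number of $\lambda\ne0$ with
$\spn{x+\lambda r_i}=L'$, where $\spn{x}=L$. If it is nonzero, then $r_i\in L+L'$. As
$\Delta\ne0$, the Leibniz expansion of the determinant has a nonzero term containing
$y_1\cdots y_m$. This term provides two orderings $L_1,\dots,L_m$ and $L'_1,\dots,L'_m$ of $\cO$
with $r_i\in L_i+L_i'$ for all $i$. The sets $(S\cap L_i)\cup(S'\cap L_i')$ are the required
recovery sets.
\end{proof}

\subsection{One transversal and a rainbow matching}

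For a graph $\Gamma$ on a vertex set $X$, let $\nu(\Gamma)$ be the size of a maximum matching. Let
$D(\Gamma)$ be the set of vertices missed by at least one maximum matching, and let $A(\Gamma)$ be
the set of vertices outside $D(\Gamma)$ with a neighbour in $D(\Gamma)$. By the Gallai--Edmonds
theorem \cite[Theorem~3.2.1]{LP}, all components of the subgraph induced on $D(\Gamma)$ have an odd
number of vertices, and the number $o(\Gamma)$ of these components satisfies
\begin{equation}\label{eq:GE}
  o(\Gamma)-|A(\Gamma)|=|X|-2\nu(\Gamma).
\end{equation}

The next lemma is a special case of a theorem of Aharoni, Berger, Chudnovsky, Howard and
Seymour~\cite[Theorem~1.9]{ABCHS}. We include a proof, which is a condensed form of theirs.

\begin{lemma}\label{lem:rainbow}
Let $|X|=2h$, and let $\mu_1,\dots,\mu_{3h}$ be perfect matchings of $X$, not necessarily
distinct. Then $X$ has a perfect matching whose edges are taken from $\mu_i$ for $h$ different
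indices $i$.
\end{lemma}

\begin{proof}
Call a graph on $X$ \emph{rainbow} if its edges are taken from matchings $\mu_i$ with different
indices. Let $k$ be the largest size of a rainbow matching, and suppose that $k<h$. Consider the
rainbow graphs $\Gamma$ with $\nu(\Gamma)=k$ and at most $k+|D(\Gamma)|$ edges; a rainbow matching
of size $k$ is one of them. Choose such a $\Gamma$ with $|D(\Gamma)|$ maximal. It has at most
$k+2h<3h$ edges, so some index $i$ is unused.

Each component of $D(\Gamma)$ is odd, so an edge of $\mu_i$ leaves it. By~\eqref{eq:GE} there are
more components than vertices of $A(\Gamma)$. Hence $\mu_i$ has an edge $xy$ with $x$ in a
component $Q$ and $y\notin Q\cup A(\Gamma)$. This is not an edge of $\Gamma$. The graph
$\Gamma'\coloneqq\Gamma+xy$ is rainbow, so $\nu(\Gamma')=k$, and therefore
$D(\Gamma')\supseteq D(\Gamma)$. By the choice of $\Gamma$ these two sets are equal. But then the
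new edge either merges two components or adds $y$ to $A$. In both cases the left side
of~\eqref{eq:GE} drops by one while the right side is unchanged, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $r$ be a request. The planes containing $r$ partition the lines other than $\spn{r}$ into
classes of $q$ lines. Since $q$ is even, we can pair up the lines within each class; we also pair
$\spn{r}$ with the zero subspace. This gives a perfect matching of $\cO$ in which every edge
$\{L,L'\}$ satisfies $r\in L+L'$. Apply Lemma~\ref{lem:rainbow} with $X=\cO$ to the matchings of
the $3(N+1)/2$ requests. We obtain $(N+1)/2$ disjoint edges that belong to different entries of
the list, and the request of the edge $\{L,L'\}$ is recovered from $S\cap(L\cup L')$.
\end{proof}

\section{The binary field}\label{sec:binary}

We prove Theorem~\ref{thm:bgs}. The choice of coordinates, the Pfaffian and the passage to its
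logarithm are due to Zabokritskiy~\cite{Bin}, as is the idea of exchanging two indices of equal
level. The new ingredient is Lemma~\ref{lem:average}, which takes the place of Sections~4 and~5
of~\cite{Bin}.

\subsection{Averaging a product over all orders}

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. Recall Legendre's formula
$v_2(u!)=u-\sigma(u)$, where $\sigma(u)$ is the sum of the binary digits of $u$.

Let $K_1,\dots,K_u$ be invertible real matrices, any two of which commute or anticommute.
Reordering their product changes at most its sign, so a rational number $c(K_1,\dots,K_u)$ is
defined by
\[
  \frac1{u!}\sum_{\pi}K_{\pi(1)}\cdots K_{\pi(u)}=c(K_1,\dots,K_u)\,K_1\cdots K_u ,
\]
where $\pi$ runs over all permutations. For the empty list we put $c=1$. The same signed count of
orderings occurs in another context in~\cite{GS}.

\begin{lemma}\label{lem:average}
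\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{av:a} $c(K_1,\dots,K_u)\in\Z_{(2)}$.
\item\label{av:b} If $K_2=K_1P$ for a matrix $P$ that commutes with all of $K_1,\dots,K_u$, then
\[
  c(K_1,\dots,K_u)\equiv c(K_3,\dots,K_u)\pmod{2\Z_{(2)}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{av:a} Let $E$ be the set of pairs $\{i,j\}$ for which $K_i$ and $K_j$ anticommute. Order
$\{1,\dots,u\}$ uniformly at random, and call a pair \emph{inverted} if its larger element comes
first. The product of the matrices in this order is $K_1\cdots K_u$ times
$\prod_{e\in E}(1-2\cdot1_{e\text{ inverted}})$. Multiplying out and taking expectations, we get
\[
  c(K_1,\dots,K_u)=\sum_{F\subseteq E}w(F),\qquad
  w(F)\coloneqq(-2)^{|F|}\Pr(\text{all pairs of $F$ are inverted}).
\]
Regard $F$ as a graph on $\{1,\dots,u\}$. The orders induced on its components $C$ are independent
and uniform, so
\begin{equation}\label{eq:w}
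  w(F)=\prod_C\frac{(-2)^{f_C}}{|C|!}\;n_C ,
\end{equation}
where $f_C$ is the number of edges of $C$ and $n_C$ is the number of orders of $C$ that invert all
of them. Since $C$ is connected, $f_C\ge|C|-1\ge v_2(|C|!)$. Thus each fraction in~\eqref{eq:w}
lies in $\Z_{(2)}$, and so does $w(F)$.

\ref{av:b} The hypothesis implies that $\{1,2\}\notin E$ and that $1$ and $2$ have the same
neighbours in $E$. Hence exchanging $1$ and $2$ permutes the subsets $F$ of $E$. It preserves
$w(F)$, because both $1$ and $2$ are smaller than all other indices. The subsets that are moved
therefore cancel in pairs modulo $2$.

Suppose that $F$ is fixed and has an edge at $1$ or $2$. Then $1$ and $2$ have a common neighbour,
so they lie in one component $C$. Exchanging their positions pairs off the orders counted by
$n_C$. So $n_C$ is even, and $w(F)\in2\Z_{(2)}$ by~\eqref{eq:w}. The remaining subsets $F$ avoid
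$1$ and $2$, and their terms add up to $c(K_3,\dots,K_u)$.
\end{proof}

\begin{example}
If $K_1=K_2$ anticommutes with $K_3$, the four subsets of $E$ give
$c(K_1,K_2,K_3)=1-1-1+\frac43=\frac13$. This is congruent to $c(K_3)=1$, as part~\ref{av:b}
predicts.
\end{example}

\subsection{Coordinates and signed translations}

Let $V=\F_2^s$ and $d_1,\dots,d_M$ be as in Theorem~\ref{thm:bgs}; note that $M$ is even. Given a
basis $e_1,\dots,e_s$, write $x(j)$ for the $j$th coordinate of $x$, and call the largest $j$ with
$x(j)=1$ the \emph{level} of a nonzero vector $x$.

We choose the basis so that every level occurs an even number of times in the list. Suppose that
$e_1,\dots,e_{j-1}$ have been chosen and that their span $W$ contains an even number of terms of
the list, as it does for $j=1$. The other terms are even in number and lie in the $2^{s-j+1}-1$
cosets of $W$ other than $W$. This number is odd, so one of these cosets contains an even number
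of terms, and we take $e_j$ in it.

Let $j_i$ be the level of $d_i$, and renumber the list so that
\begin{equation}\label{eq:levels}
  j_1=j_2\le j_3=j_4\le\dots\le j_{M-1}=j_M .
\end{equation}
Define matrices with rows and columns indexed by $V$ through their action on functions:
\[
  (P_df)(x)\coloneqq f(x+d),\qquad(Z_jf)(x)\coloneqq(-1)^{x(j)}f(x).
\]
They are symmetric and square to $\Id$. The $Z_j$ commute with each other, $P_dP_{d'}=P_{d+d'}$,
and $Z_jP_d=(-1)^{d(j)}P_dZ_j$. Hence any two elements of the group that they generate commute or
anticommute, and every element has the form $\pm ZP_d$, where $Z$ is a product of distinct $Z_j$.
Such a matrix has trace zero unless it is $\pm\Id$, so its trace is $0$ or $\pm2M$. Put
\[
  J_i\coloneqq Z_{j_i}P_{d_i},\qquad K_i\coloneqq J_M^{-1}J_i\qquad(1\le i\le M).
\]
The $(x,x')$ entry of $J_i$ is $\pm1$ if $x+x'=d_i$ and is zero otherwise. Since $d_i(j_i)=1$, the
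matrix $J_i$ is skew-symmetric.

\begin{lemma}\label{lem:top}
We have $K_1\cdots K_M=\pm\Id$ and $v_2\bigl(c(K_1,\dots,K_M)\bigr)=0$.
\end{lemma}

\begin{proof}
In the product, $J_M^{-1}$ and each factor $Z_j$ of $J_1,\dots,J_M$ occur an even number of times.
So the product is $\pm P_{d_1+\dots+d_M}=\pm\Id$.

Let $i$ be odd and $\delta\coloneqq d_i+d_{i+1}$. By~\eqref{eq:levels} we have
$K_{i+1}=K_iP_\delta$ and $\delta(j)=0$ for all $j\ge j_i$. Thus $P_\delta$ commutes with
$J_i,\dots,J_M$, and hence with $K_i,\dots,K_M$. Applying Lemma~\ref{lem:average}\ref{av:b} for
$i=1,3,\dots,M-1$ gives
$c(K_1,\dots,K_M)\equiv c(K_3,\dots,K_M)\equiv\dots\equiv1\pmod{2\Z_{(2)}}$.
\end{proof}

\subsection{The Pfaffian}

Fix a total order on $V$. The Pfaffian of a skew-symmetric matrix $U$ indexed by $V$ is a signed
sum, over the perfect matchings of $V$, of the products of the entries $U_{x,x'}$ along the pairs
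$x<x'$ of the matching. It satisfies $\Pf(U)^2=\det U$; see~\cite{LP}.

\begin{proof}[Proof of Theorem~\ref{thm:bgs}]
Only one matching contributes to $\Pf(J_M)$, so $\Pf(J_M)=\pm1$. Put
\[
  \Phi\coloneqq\frac{\Pf(J_M+y_1J_1+\dots+y_MJ_M)}{\Pf(J_M)} .
\]
A nonzero term containing $y_1\cdots y_M$ in the expansion of the numerator takes one entry from
each $y_iJ_i$, along the $M$ pairs of a perfect matching. This matching is a partition of the
required kind. So it suffices to show that $y_1\cdots y_M$ has a nonzero coefficient in $\Phi$.

The polynomial $\Phi$ has constant term $1$, and $\Phi^2=\det(\Id+Y)$ with
$Y\coloneqq\sum_iy_iK_i$. In the ring of formal power series over $\Q$ we therefore have
\[
  \log\Phi=\frac12\tr\log(\Id+Y)=\sum_{u\ge1}\frac{(-1)^{u-1}}{2u}\tr Y^u .
\]
Let $S=\{i_1<\dots<i_u\}$ be a nonempty subset of $\{1,\dots,M\}$. The coefficient of
$y_{i_1}\cdots y_{i_u}$ in $Y^u$ is the sum of the products of $K_{i_1},\dots,K_{i_u}$ in all $u!$
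orders. Hence its coefficient in $\log\Phi$ is
\[
  \Lambda_S=(-1)^{u-1}\,M\,(u-1)!\cdot c(K_{i_1},\dots,K_{i_u})\cdot
  \frac{\tr(K_{i_1}\cdots K_{i_u})}{2M}.
\]
The last two factors lie in $\Z_{(2)}$ by Lemma~\ref{lem:average}\ref{av:a} and the description of
the traces above. For $u=M$ both have valuation zero by Lemma~\ref{lem:top}. Moreover,
\[
  v_2\bigl(M\,(u-1)!\bigr)=(s-1)+(u-1)-\sigma(u-1).
\]
As $u-1\le2^{s-1}-1$, we have $\sigma(u-1)\le s-2$ for $u<M$, whereas $\sigma(M-1)=s-1$. Therefore
\[
  v_2(\Lambda_S)\ge|S|\quad\text{if }|S|<M,\qquad\text{and}\qquad
  v_2\bigl(\Lambda_{\{1,\dots,M\}}\bigr)=M-1 .
\]
The coefficient of $y_1\cdots y_M$ in $\Phi=\exp(\log\Phi)$ is the sum of
$\Lambda_{S_1}\cdots\Lambda_{S_k}$ over all partitions $\{S_1,\dots,S_k\}$ of $\{1,\dots,M\}$. The
partition with one block contributes a term of valuation $M-1$, and every other term has valuation
at least $M$. The coefficient is thus nonzero.
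\end{proof}

This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:length}.

\section{Concluding remarks}\label{sec:conclusion}

In the proofs of Theorems~\ref{thm:two} and~\ref{thm:bgs}, the recovery sets exist because one
term of a sum has smaller valuation than all the others. Two questions remain.

\emph{An algorithm.} The proof of Lemma~\ref{lem:rainbow} yields an efficient procedure, but the
two valuation arguments do not. The problem, raised in~\cite{EZ}, of finding the recovery sets in
time polynomial in $q^s$ is not resolved here. For $q\ge3$ it would suffice to solve it for
Theorem~\ref{thm:two}.

\emph{A single transversal.} Theorem~\ref{thm:one} lets the transversal select its requests from a
list three times as long. For even $q$, does a transversal serve every list of $(N+1)/2$ requests?
For $q=2$ this is Theorem~\ref{thm:main}\ref{main:a}, and for even $q\ge4$ it would be a stronger
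statement.

\end{document}
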